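# Slow passage through a fold of cycles at every frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the passage through a folded manifold of limit cycles with drift rate $\varepsilon^3$ and rotation frequency $\omega$. Jelbart, Kuehn and Kuntz treated $\omega=\varepsilon^\alpha$ for positive integers $\alpha$, and found the leading coefficient of the delay for $\alpha\ge2$. We prove a single formula for the delay, with error $O(\varepsilon^3)$ uniformly in $\omega\in(0,\infty)$. Its leading coefficient is the principal eigenvalue of a half-line Sturm–Liouville problem. This settles the case $\alpha=1$ and also covers generic folds of cycles at fixed frequency. We further obtain asymptotics for the exit phase and the exponential rate of contraction, correcting two assertions of the earlier theorem.

## 1. Setting and known results

Consider
$$\dot r=F(r,\theta,y),\qquad \dot\theta=\omega,\qquad \dot y=-\delta\,G(r,\theta,y),\tag{1}$$
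where $F,G$ are $1$-periodic in $\theta$ and $\omega>0$. We write
$$\delta=\varepsilon^3,\qquad \nu=\omega/\varepsilon,\qquad \ell=\ln(1/\varepsilon).$$
A bar denotes the mean over $\theta$. Fix $M\ge1$. The functions $F,G$ may depend on $(\varepsilon,\omega)$ in any way compatible with the following two hypotheses.

**(H1)** $F=F^0+\delta F^1$, where $F^0,F^1,G$ have $C^4$ norm at most $M$ on $\{|r|,|y|\le 1/M\}$, and $F^0=F^0_r=0$ on the circle $r=y=0$.

Define periodic functions $a,b,b_1,c,c_1$ of $\theta$ by
$$F^0=-ay+br^2+b_1r^3+O(r^4+|ry|+y^2),\qquad G=c+c_1r+O(r^2+|y|).$$

**(H2)** $a,b\ge 1/M$, and either (i) $c\ge1/M$, or (ii) $\bar c\ge 1/M$ and $\nu\ge1/M$.

Put $j=0$ in case (i), and $j(\theta)=\nu^{-1}\int_0^\theta(c-\bar c)$ in case (ii). In both cases
$$|j|\le 2M^2,\qquad 1/M\le c-\nu j'\le M.\tag{2}$$

We follow orbits from the attracting sheet near $y=R^2$ to the point $(R,\theta_{\rm out},y_{\rm out})$ where they first meet $r=R$. Let $-\Omega_0=-2.338\ldots$ be the first zero of the Airy function. The frozen and averaged Airy coefficients are
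$$\Omega_{\rm fr}(\theta)=\Omega_0\Big(\frac{c(\theta)^2}{a(\theta)b(\theta)}\Big)^{1/3},\qquad \Omega_{\rm av}=\Omega_0\Big(\frac{\bar c^{\,2}}{\bar a\,\bar b}\Big)^{1/3}.$$

**Known results.** If (1) does not depend on $\theta$, or if $\omega=O(\delta)$, this is the classical jump at a fold. Its asymptotics, including the $\delta\ln\delta$ term, are in Mishchenko and Rozov [2]. See [3, 4] for geometric treatments.

The best result I know for $\delta\ll\omega\ll1$ is the main theorem of Jelbart, Kuehn and Kuntz [1]. It assumes $a,b,c>0$ and $\omega=\varepsilon^\alpha$ with $\alpha\in\{1,2,\dots\}$, and gives
$$y_{\rm out}=\begin{cases}O(\varepsilon^2),&\alpha=1,\\ -\varepsilon^2\,\Omega_{\rm fr}(\theta_{\rm out})+O(\varepsilon^3\ell),&\alpha\ge2.\end{cases}\tag{3}$$
Their systems satisfy (H1) and (H2)(i). Their coefficients differ from ours by $O(\varepsilon)$, which affects our delay formula only at order $\varepsilon^3$ (Lemma 6). Their assertions on the exit phase and on contraction are discussed in Section 8.

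The case of fixed $\omega$ is outside the method of [1]. Related work includes averaging near folded cycle manifolds [7], formal embedding of fast–slow maps with a fold into flows [5], discrete saddle-node models [6], and formal expansions for additive forcing [8]. I know of no earlier estimate that is uniform in $\omega$.

## 2. Results

For $\theta\in\mathbb R/\mathbb Z$ and $\nu>0$, evaluate $a,b,c$ at $\theta-\nu\sigma$ and regard them as functions of $\sigma\ge0$. Set $V(\sigma)=\int_0^\sigma c$ and
$$\Omega(\theta,\nu)=\min_{\phi(0)=0}\frac{\int_0^\infty\big(\phi'^2/b+aV\phi^2\big)\,d\sigma}{\int_0^\infty a\phi^2\,d\sigma}.\tag{4}$$
The minimum is over nonzero $\phi\in H^1$ with $\sqrt\sigma\,\phi\in L^2$. Normalise the minimiser by $\phi'(0)=b(\theta)$, and put
$$N(\theta,\nu)=\Big(\int_0^\infty a\phi^2\,d\sigma\Big)^{-1}.$$

For small $y>0$, the layer equation $\omega\,dr/d\theta=F^0(r,\theta,y)$ has an attracting periodic solution $\rho(\theta,y)<0$, constructed in Section 6. Put $\rho=0$ for $y\le0$, and define the reduced drift
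$$g(\theta,y)=G(\rho(\theta,y),\theta,y).$$

**Theorem 1.** Let $M,K\ge1$. There is $R_0>0$ such that for each $R\in(0,R_0]$ there is $\varepsilon_0>0$ with the following property. Assume (H1), (H2) and $0<\varepsilon\le\varepsilon_0$. Every orbit starting at a point $(r_{\rm in},\theta_{\rm in},y_{\rm in})$ with
$$-KR\le r_{\rm in}\le -R/K,\qquad |y_{\rm in}-R^2|\le2M^2\varepsilon^2$$
reaches $r=R$ transversally at a first time $T$. Write $\theta_{\rm out}=\theta_{\rm in}+\omega T\in\mathbb R$. The following estimates hold with constants depending only on $M,K,R$, and in particular **not on $\omega$**.

**(a) Delay.** Let $\mu=\min\{1,\max\{\omega,\varepsilon\}\}$. Then
$$\boxed{\;y_{\rm out}=-\varepsilon^2\Omega+\varepsilon^3\left[\frac{Nb_1-c_1}{b}\,\ln\frac1\mu+\frac{N\bar b_1-\bar c_1}{\bar b}\,\ln\frac\mu\varepsilon\right]+O(\varepsilon^3),\;}\tag{5}$$
where $\Omega,N$ are evaluated at $(\theta_{\rm out},\nu)$ and $b,b_1,c_1$ at $\theta_{\rm out}$.

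**(b) Phase.** Let $\theta(t)=\theta_{\rm in}+\omega t$, and let $z$ be any solution of $\dot z=-\delta g(\theta,z)$ with $z(0)=y_{\rm in}$. There is exactly one time $T_*$ at which $z=-\varepsilon^2\Omega(\theta,\nu)$, and
$$\theta_{\rm out}=\theta_{\rm in}+\omega T_*+O(\omega\ell).\tag{6}$$
If $\delta/\omega\le R^2/2$, put $\chi(\theta,z)=\bar g(z)^{-1}\int_0^\theta g(\vartheta,z)\,d\vartheta$. Then
$$\frac1{\bar c}\Big(\int_0^{\theta_{\rm out}}c-\nu\,\Omega(\theta_{\rm out},\nu)\Big)=\chi(\theta_{\rm in},y_{\rm in})+\int_0^{y_{\rm in}}\frac{\omega/\delta-\overline{g\chi_z}}{\bar g}\,dz+O\Big(\sqrt{\delta/\omega}+\omega\ell\Big).\tag{7}$$
The left side is an increasing, uniformly bi-Lipschitz function of $\theta_{\rm out}$.

**(c) Exit curves and contraction.** Start on the section $y_{\rm in}=R^2-\varepsilon^2j(\theta_{\rm in})$, which is $y=R^2$ in case (i). Then
$$\partial\theta_{\rm out}/\partial\theta_{\rm in}\asymp1,\qquad \partial\theta_{\rm out}/\partial r_{\rm in}=O(\omega).$$
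Each circle $r_{\rm in}=\text{const}$ is therefore mapped onto a closed $C^4$ graph $y_{\rm out}=Y(r_{\rm in},\theta_{\rm out})$. Moreover,
$$\ln\Big|\frac{\partial Y}{\partial r_{\rm in}}\Big|=-\mathcal I+O(\ell),\qquad \mathcal I:=-\int_0^{T_*}F^0_r(\rho(\theta,z),\theta,z)\,dt\asymp\varepsilon^{-3}.\tag{8}$$

Here $A\asymp B$ means that $A/B$ lies between two positive constants. Throughout, $C$ and $\gamma$ are positive constants that may change from line to line.

**Proposition 2.** The function $\Omega$ is bounded, $N\asymp1$, and
$$c-\nu\,\partial_\theta\Omega=bN.\tag{9}$$
If $c\ge1/M$ and $\nu\le1$, then
$$\Omega=\Omega_{\rm fr}-\frac{2\nu}{5c}\,\Omega_{\rm fr}\Omega_{\rm fr}'+O(\nu^2),\qquad N=\frac cb+O(\nu).$$
If $\nu\ge1$, then
$$\Omega=\Omega_{\rm av}+O(1/\nu),\qquad N=\bar c/\bar b+O(1/\nu).$$
All constants depend only on $M$.

Substituting these estimates for $N$ into (5) gives the following.

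**Corollary 3.** Let $c\ge1/M$ and $\omega=\varepsilon^\alpha$, with $\alpha\ge0$ real and fixed. Then
$$y_{\rm out}=-\varepsilon^2\,\Omega(\theta_{\rm out},\varepsilon^{\alpha-1})+\Lambda_\alpha(\theta_{\rm out})\,\varepsilon^3\ell+O(\varepsilon^3),$$
where
$$\Lambda_\alpha=\begin{cases}(cb_1-bc_1)/b^2,&\alpha>1,\\[2pt] (N(\cdot,1)\,b_1-c_1)/b,&\alpha=1,\\[4pt] \alpha\,\dfrac{\bar c\,b_1-\bar b\,c_1}{b\,\bar b}+(1-\alpha)\,\dfrac{\bar c\,\bar b_1-\bar b\,\bar c_1}{\bar b^2},&0\le\alpha<1.\end{cases}$$

At fixed frequency no pointwise sign condition is needed.

**Corollary 4.** Let $\omega=1$, let $F,G$ be smooth in $(r,\theta,y,\delta)$, and assume (H1) with $F^0=F|_{\delta=0}$. In place of (H2), assume only that $\bar a,\bar b,\bar c>0$ at $\delta=0$. For initial points as in Theorem 1,
$$y_{\rm out}=-\Omega_{\rm av}\,\delta^{2/3}+\frac{\bar c\,\bar b_1-\bar b\,\bar c_1}{3\bar b^2}\,\delta\ln\frac1\delta+O(\delta).$$

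This covers every generic fold of cycles with two fast variables and one slow variable whose drift carries the stable cycle into the fold. To see this, use tubular coordinates around the cycle of multiplier one and divide the vector field by $\dot\theta$. Multiplying $r$ by the periodic factor $\exp(-\int_0^\theta F^0_r(0,\vartheta,0)\,d\vartheta)$ gives (H1). The layer return map is then $r\mapsto r-\bar ay+\bar br^2+\cdots$, and the signs of $r,y$ can be chosen so that $\bar a,\bar b,\bar c>0$.

**What is new.** Compared with (3), these results give:

- One formula for all frequencies, including non-integer $\alpha$ and the purely oscillatory case $\alpha=0$.
- The missing coefficient at $\alpha=1$, namely $\Omega(\theta,1)$. It is nonlocal: by (4), raising $c$ on any arc raises it at every $\theta$.
- The logarithmic term, which lowers the error to $O(\varepsilon^3)$. This is the order at which the position of the exit section matters.
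- Sign-changing drift $c$, provided $\omega\gtrsim\varepsilon$.
- The exit phase up to $o(1)$ whenever $\omega\ell\to0$, and a two-sided contraction estimate.

When $\omega\ell\gtrsim1$, part (b) estimates the number of turns but does not locate the phase modulo one.

The proof combines the classical linearisation of the Riccati equation, which underlies the Airy asymptotics in [2], with a Green identity in the spirit of Melnikov's method. We apply the identity to the true orbit, backwards from its exit point. No matching or blow-up is needed.

## 3. The eigenvalue problem

Call a triple of continuous functions $a,b,c$ of $\sigma\ge0$ *admissible* if
$$1/M\le a,b\le M,\qquad |c|\le M,\qquad V(\sigma)\ge\sigma/M-4M^2.$$
The triples in (4) are admissible by (2). In this section constants depend only on $M$, unless stated otherwise.

**Lemma 5.** For an admissible triple the minimum in (4) is attained, and $|\Omega|\le C$. The normalised minimiser is positive on $(0,\infty)$ and solves
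$$\phi'=b\psi,\qquad \psi'=a(V-\Omega)\phi,\qquad \phi(0)=0,\quad\psi(0)=1.\tag{10}$$
On each fixed interval $[0,S]$, with constants depending also on $S$,
$$\phi\asymp\sigma,\qquad \phi=\int_0^\sigma b+O(\sigma^3).\tag{11}$$
For $1\le\sigma_1\le\sigma$,
$$|\psi(\sigma)|\le C\sqrt\sigma\,\phi(\sigma),\qquad \phi(\sigma)\le C\phi(\sigma_1)\,e^{-\gamma(\sigma^{3/2}-\sigma_1^{3/2})}.\tag{12}$$
In particular, $N\asymp1$.

*Proof.* The quotient in (4) is at least $-4M^2$, and a fixed test function bounds its infimum from above. Since $V\to\infty$, the form domain embeds compactly in $L^2$, so a minimiser exists. Replace it by its absolute value. It solves the differential equations in (10), and uniqueness for these equations gives positivity and permits the normalisation.

The function $p=\psi/\phi$ is finite on $(0,\infty)$ and satisfies
$$p'=a(V-\Omega)-bp^2.$$
Suppose $p(\sigma_1)<-C\sqrt{1+\sigma_1}$ with $C$ large. Then $p'\le-p^2/(2M)$ on $[\sigma_1,\sigma_1+1]$, and $p$ blows up in that interval. Hence $p\ge-C\sqrt{1+\sigma}$ everywhere.

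Choose $\sigma_0$ so that $a(V-\Omega)\ge\sigma/(2M^2)$ for $\sigma\ge\sigma_0$, and let $\gamma^2=1/(4M^3)$. Suppose $p(\sigma_1)\ge-\gamma\sqrt{\sigma_1}$ for some $\sigma_1\ge\sigma_0$. From then on, $p'\ge\sigma_1/(4M^2)$ whenever $|p|\le\gamma\sqrt{\sigma_1}$. So $p$ becomes and remains positive, contradicting $\phi\in L^2$. Hence $p\le-\gamma\sqrt\sigma$ for $\sigma\ge\sigma_0$.

On $[0,S]$, (10) gives $\psi=1+O(\sigma^2)$. Together with the lower bound on $p$, this proves (11). The bounds on $p$ and the identity $\phi'/\phi=bp$ give (12). ∎

**Lemma 6.** Let $(a,b,c)$ and $(\hat a,\hat b,\hat c)$ be admissible. Suppose that the integrals of $a-\hat a$, $b-\hat b$ and $c-\hat c$ over $[0,\sigma]$ are at most $\beta(1+\sigma)^2$ in absolute value. Then
$$|\Omega-\hat\Omega|+|N-\hat N|\le C\beta,\qquad |\phi-\hat\phi|+|\psi-\hat\psi|\le C\beta e^{-\sigma}.$$

*Proof.* By (10),
$$(\psi\hat\phi-\phi\hat\psi)'=\big[a(\hat\Omega-\Omega)+a(V-\hat V)+(a-\hat a)(\hat V-\hat\Omega)\big]\phi\hat\phi-(b-\hat b)\psi\hat\psi.\tag{13}$$
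The functions $(\hat V-\hat\Omega)\phi\hat\phi$ and $\psi\hat\psi$, and their derivatives, are bounded on $[0,1]$ and are $O(\sigma^{3/2}\phi\hat\phi)$ for $\sigma\ge1$. Integrate (13) over $(0,\infty)$, integrating by parts in the terms containing $a-\hat a$ and $b-\hat b$. Since $\int a\phi\hat\phi\asymp1$, we obtain $\Omega-\hat\Omega=O(\beta)$.

The same computation over $(\sigma,\infty)$, together with (12), gives $|p-\hat p|\le C\beta\sigma^4$ for $\sigma\ge1$.

On $[0,1]$, subtract the integral forms of (10) and integrate by parts in the same way. Gronwall's inequality gives $|\phi-\hat\phi|+|\psi-\hat\psi|\le C\beta$ there.

For $\sigma\ge1$ we have
$$\big(\ln(\phi/\hat\phi)\big)'=b(p-\hat p)+(b-\hat b)\hat p,\qquad \hat p'=O(\sigma).$$
Another integration by parts gives $|\ln(\phi/\hat\phi)|\le C\beta\sigma^5$. The pointwise bounds now follow from (12), because
$$|\phi-\hat\phi|\le(\phi+\hat\phi)\,|\ln(\phi/\hat\phi)|,\qquad \psi-\hat\psi=p(\phi-\hat\phi)+(p-\hat p)\hat\phi.$$
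Finally, $1/N-1/\hat N=\int a(\phi^2-\hat\phi^2)+\int(a-\hat a)\hat\phi^2=O(\beta)$. ∎

**Proof of Proposition 2.** Compare the triple in (4) with the constant triple $(\bar a,\bar b,\bar c)$, taking $\beta=C/\nu$. When $c\ge1/M$, compare it also with the constant triple $(a(\theta),b(\theta),c(\theta))$, taking $\beta=C\nu$. For a constant triple, $\hat\phi$ is a multiple of $\operatorname{Ai}((abc)^{1/3}\sigma-\Omega_0)$, so $\hat\Omega=\Omega_0(c^2/ab)^{1/3}$. Multiplying its equation by $\hat\phi'$ and integrating gives $\hat N=c/b$. Lemma 6 now gives the estimates for $N$, the estimate of $\Omega$ for large $\nu$, and $\Omega=\Omega_{\rm fr}+O(\nu)$.

To find the term of order $\nu$, integrate (13) against the frozen triple and expand the coefficients in $\nu\sigma$. By Lemma 6, replacing $\phi,\psi$ by $\hat\phi,\hat\psi$ costs $O(\nu^2)$. Integration by parts gives
$$b\int\sigma\hat\psi^2=-a\int\sigma(c\sigma-\Omega_{\rm fr})\hat\phi^2.$$
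Writing $\langle\cdot\rangle$ for the average with weight $\hat\phi^2$, we obtain
$$\Omega-\Omega_{\rm fr}=-\nu\Big[\frac{c'}2\langle\sigma^2\rangle+\Big(\frac{a'}a+\frac{b'}b\Big)\big\langle\sigma(c\sigma-\Omega_{\rm fr})\big\rangle\Big]+O(\nu^2),$$
where primes on $a,b,c$ are derivatives in $\theta$. The function $w(x)=\operatorname{Ai}(x-\Omega_0)^2$ satisfies $w'''=4(x-\Omega_0)w'+2w$. Integrating this against $x$ and $x^2$ yields
$$\langle\sigma\rangle=\tfrac23\,\Omega_{\rm fr}/c,\qquad \langle\sigma^2\rangle=\tfrac8{15}(\Omega_{\rm fr}/c)^2.$$
This gives the stated coefficient.

Identity (9) is a Hadamard formula for moving the endpoint. For $t>0$, let $\tilde\phi(\sigma)$ be the eigenfunction for $(\theta-\nu t,\nu)$, evaluated at $\sigma-t$. On $[t,\infty)$ it solves the differential equations in (10) with $\Omega$ replaced by $\tilde\Omega=\Omega(\theta-\nu t,\nu)+V(t)$. Green's identity gives
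$$(\tilde\Omega-\Omega)\int_t^\infty a\phi\tilde\phi=\phi(t).$$
By Lemma 6, $\Omega$, $N$ and $\phi$ are continuous in $\theta$. Divide by $t$ and let $t\downarrow0$. This proves (9) for the left derivative. That derivative is continuous, so $\Omega$ is $C^1$ in $\theta$. ∎

## 4. A priori bounds

Fix $K_1\ge2K$, large in terms of $M$, and put $\kappa=1/(MK_1)$. We work in $U=\{|r|\le2K_1R,\ |y|\le2R^2\}$. For small $R$, (H1) and (2) give
$$F^0=-\tilde ay+\tilde br^2,\qquad \tilde a,\ \tilde b,\ -F_y,\ \tilde G\in[1/(2M),\,2M]\quad\text{on }U,$$
where $\tilde a,\tilde b$ are functions on $U$ and $\tilde G=G-\nu j'$. Along orbits,
$$\frac d{dt}\big(y+\varepsilon^2j(\theta)\big)=-\delta\tilde G.\tag{14}$$

Let $\mathcal C$ be the part of $U$ where $y>0$ and $-K_1\sqrt y\le r\le-\sqrt y/K_1$. Since $F^0_r=2br+O(r^2+|y|)$, for small $R$ and $\varepsilon$ we have
$$F^0_r\le-\kappa\sqrt y\ \text{ on }\mathcal C,\qquad F_r\le-\kappa\sqrt y\ \text{ on }\mathcal C\cap\{y\ge\varepsilon^2\}.\tag{15}$$

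We use the backward time $s=T-t$. Coefficients are then evaluated at $\theta_{\rm out}-\omega s$, and we put $B(s)=\int_0^sb$.

**Lemma 7.** The orbit reaches $r=R$ transversally, at a time $T\asymp1/\delta$. There is $s_1\asymp1/\varepsilon$ such that for $s_1\le s\le T$ the orbit lies in $\mathcal C$, with
$$y\ge\varepsilon^2,\qquad y\asymp\delta s,\qquad -r\asymp\sqrt{\delta s},\tag{16}$$
and for $0\le s\le s_1$,
$$y=O(\varepsilon^2),\qquad r=\frac1{1+B}+O\big((1+s)^{-3/2}+\varepsilon\big).\tag{17}$$

*Proof.* While $y\ge\varepsilon^2$, the ratio $v=r/\sqrt y$ satisfies
$$\dot v=\sqrt y\,\Big(-\tilde a+\tilde bv^2+O(\varepsilon)+\frac{\delta Gv}{2y^{3/2}}\Big).$$
The last term in the bracket is at most $M|v|/2$ in absolute value. For large $K_1$, the bracket is therefore positive at $v=-K_1$ and negative at $v=-1/K_1$. So the orbit stays in $\mathcal C$ until the first time $t_1$ at which $y=\varepsilon^2$. By (14), $t_1\asymp1/\delta$.

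After $t_1$, put $\hat r=r/\varepsilon$, $\hat y=y/\varepsilon^2$ and $\tau=\varepsilon(t-t_1)$. Then
$$\frac{d\hat r}{d\tau}=-\tilde a\hat y+\tilde b\hat r^2+O(\varepsilon),\qquad 1-M\tau\le\hat y\le C-\frac\tau{2M}.$$
Thus $\hat r\ge-C$. After a bounded $\tau$-time we have $\hat y\le-1$, and hence $d\hat r/d\tau\ge(1+\hat r^2)/(4M)$. So $r$ reaches $R$ in bounded $\tau$-time, with $y=O(\varepsilon^2)$ throughout and $F\asymp1$ at the exit.

On this stretch also $|d\hat r/d\tau|\le C(1+\hat r^2)$, which bounds its duration from below. Hence $s_1:=T-t_1\asymp1/\varepsilon$. For $s\ge s_1$, (14) gives
$$\max\{\varepsilon^2,\ \delta s/(2M)-C\varepsilon^2\}\le y\le C\delta s,$$
which proves (16).

Choose $C_1$ so large that $F\asymp r^2$ at the points of the final stretch where $r\ge C_1\varepsilon$. These points form an interval $0\le s\le s_0$. On it, $(1/r)_s=F/r^2\asymp1$, so $1/r\asymp1+s$ and $s_0\asymp1/\varepsilon$. More precisely, $(1/r)_s=b+O(r+\varepsilon^2/r^2)$, and therefore
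$$1/r=1+B+O\big(\ln(2+s)+\varepsilon^2(1+s)^3\big).$$
This gives (17) on $[0,s_0]$. On $[s_0,s_1]$, both $r$ and $1/(1+B)$ are $O(\varepsilon)$. ∎

## 5. The delay

We prove Theorem 1(a).

**Step 1: a Green identity.** Take $\Omega,N,\phi,\psi$ at $(\theta_{\rm out},\nu)$, and define
$$\Phi(s)=\varepsilon^{-1}\phi(\varepsilon s),\qquad \Psi(s)=\psi(\varepsilon s),\qquad \eta(s)=-\varepsilon^2\Omega+\delta\int_0^sc.$$
Then $\Phi_s=b\Psi$, $\Psi_s=a\eta\Phi$ and $\int_0^\infty a\Phi^2\,ds=1/(\delta N)$.

Along the orbit, define
$$\mathcal R=F+ay-br^2,\qquad E(s)=\int_0^s(G-c),\qquad \Delta=y_{\rm out}+\varepsilon^2\Omega.$$
Thus $r_s=ay-br^2-\mathcal R$ and $y-\eta=\Delta+\delta E$. Our aim is to estimate $\Delta$. With $s_*=\varepsilon^{-2/3}$, put
$$u(s)=(1+B(s_*))\exp\int_{s_*}^sbr,\qquad W=u\Phi,\qquad Z=u\,(r\Phi-\Psi).$$
Differentiation gives the exact identities
$$Z_s=W\big[a(\Delta+\delta E)-\mathcal R\big],\qquad (u/\Phi)_s=bZ/\Phi^2.\tag{18}$$

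**Step 2: the weight $W$.** Let $\xi(s)=(1+s)^{-1/2}+\varepsilon s$. On $[0,s_1]$ we have $\gamma\varepsilon^{1/3}\le\xi\le C$, and $\int_0^{s_1}\xi/(1+s)\,ds=O(1)$.

By (17), the derivative of $\ln(u/(1+B))$ is $O((1+s)^{-3/2}+\varepsilon)$. Integrating from $s_*$, and using (11) and (17), we get on $[0,s_1]$
$$u\asymp1+s,\qquad \Phi\asymp s,\qquad \frac u{1+B},\ \ \frac\Phi{1+B},\ \ (1+B)\,r\ =\ 1+O(\xi).\tag{19}$$
For $s\ge s_1$ the function $u$ decreases, so $u\le C/\varepsilon$. By (12),
$$0\le W\le C\varepsilon^{-2}e^{-\gamma(\varepsilon s)^{3/2}}\ \text{ on }[0,T],\qquad D:=\int_0^TaW\,ds\asymp\frac1\delta.\tag{20}$$
Also $Z(0)=-u(0)=O(1)$, and $Z(T)$ is exponentially small.

**Step 3: the two perturbation terms.** Write
$$L[f]=\int_0^{1/\varepsilon}\frac{f(\theta_{\rm out}-\omega s)}{1+B(s)}\,ds,$$
which is $O(\ell)$ for bounded $f$. We have $\mathcal R=b_1r^3+O(r^4+|ry|+y^2+\delta)$. So on $[0,s_1]$, (17) and (19) give
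$$W\mathcal R=\frac{b_1}{1+B}+O\Big(\frac{\xi}{1+s}+\varepsilon\Big).$$
On $[s_1,T]$, (16) gives $|\mathcal R|\le C\delta(\varepsilon s)^{3/2}$. Using (20), we conclude that
$$\int_0^TW\mathcal R\,ds=L[b_1]+O(1),\qquad \int_0^TW|\mathcal R|\,ds=O(\ell).\tag{21}$$

Similarly, $G-c=c_1/(1+B)+O((1+s)^{-3/2}+\varepsilon)$ on $[0,s_1]$, and $|G-c|\le C\sqrt{\delta s}$ on $[s_1,T]$. Hence
$$|E(s)-L[c_1]|\le C\big(1+|\ln(\varepsilon s)|+(\varepsilon s)^{3/2}\big),$$
and (20) gives
$$\delta\int_0^TaW\,|E-L[c_1]|\,ds=O(1).\tag{22}$$

Integrating the first identity in (18) over $[0,T]$ now yields
$$D\,\big(\Delta+\delta L[c_1]\big)=L[b_1]+O(1).\tag{23}$$
Integrating it over $[0,s]$ and using (21)–(23) shows that $|Z|\le C\ell$ on $[0,T]$.

**Step 4: the value of $D$.** By (11), $u/\Phi=1+O(\varepsilon^{2/3})$ at $s_*$. By (11) and (12), $\Phi(s)/\Phi(s')\le C(1+1/(\varepsilon s'))$ for $0<s'\le s$. For $s\ge s_*$, the second identity in (18) therefore gives
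$$|W-\Phi^2|\le C\varepsilon^{2/3}\Phi^2+C\ell\int_{s_*}^s\frac{\Phi(s)^2}{\Phi(s')^2}\,ds'\le C\varepsilon^{2/3}\Phi^2+C\ell\,(s+\varepsilon^{-4/3}).$$
The integral of this bound over $[s_*,\ell/\varepsilon]$ is $O(\varepsilon^{-7/3}\ell^2)$. The integrals of $W$ and $\Phi^2$ over $s\le s_*$ are $O(\varepsilon^{-2})$, and those over $s\ge\ell/\varepsilon$ are $O(1)$. Thus $\delta D=1/N+O(\varepsilon^{2/3}\ell^2)$, and (23) becomes
$$y_{\rm out}=-\varepsilon^2\Omega+\delta\,\big(N\,L[b_1]-L[c_1]\big)+O(\delta).\tag{24}$$

**Step 5: the logarithms.** It remains to show that, for periodic $f$ with bounded $C^1$ norm,
$$L[f]=\frac{f(\theta_{\rm out})}{b(\theta_{\rm out})}\ln\frac1\mu+\frac{\bar f}{\bar b}\ln\frac\mu\varepsilon+O(1).$$
Split the integral at $s=1/\mu$.

If $\omega\ge1$, then $\mu=1$ and the first piece is $O(1)$. Otherwise $\omega\le\mu$, and the integrand equals $f(\theta_{\rm out})/(1+b(\theta_{\rm out})s)+O(\omega)$. This gives the first logarithm.

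The second piece is empty unless $\omega>\varepsilon$, in which case $\mu\le\min\{1,\omega\}$. Then $1+B=\bar bs+O(1/\mu)$, so the integrand is $f/(\bar bs)+O(1/(\mu s^2))$. As a function of $s$, $f-\bar f$ has a primitive of size $O(1/\omega)$. After integration by parts, its contribution is $O(\mu/\omega)=O(1)$. This gives the second logarithm and proves (5). ∎

*Remark.* In case (i), the proof of (24) uses neither periodicity nor derivatives in $\theta$. So (24) holds for arbitrary continuous time dependence obeying the same bounds, such as quasiperiodic forcing.

**Proof of Corollary 4.** Let $A_*,B_*$ be periodic primitives of $a-\bar a$ and $b-\bar b$, and set
$$\tilde r=\frac r{1+B_*(\theta)r}+A_*(\theta)y.$$
Then
$$\dot{\tilde r}=\frac{F-(b-\bar b)r^2}{(1+B_*r)^2}+(a-\bar a)y-\delta A_*G=-\bar ay+\bar b\tilde r^2+b_1\tilde r^3+O(\tilde r^4+|\tilde ry|+y^2+\delta).$$
The coefficients $c,c_1$ are unchanged. The new system satisfies (H1) and (H2)(ii), after increasing $M$. Since $\tilde r-r=O(R^2)$, its initial points are covered by Theorem 1 with $2K$ in place of $K$.

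Apply (5) with $\mu=1$, and Proposition 2 with $\nu=1/\varepsilon$. The passage between the sections $\tilde r=R$ and $r=R$ takes bounded time, so it changes $y$ by $O(\delta)$. ∎

## 6. The exit phase

**The layer cycles.** For fixed $y\in(0,2R^2]$, the layer flow points into the slice of $\mathcal C$ at both ends. By (15), its period map is a contraction of that slice. The fixed point defines $\rho(\theta,y)$, which is $C^4$ for $y>0$ by the implicit function theorem.

Differentiating in $y$ gives $\omega\,\partial_\theta\rho_y=F^0_r\rho_y+F^0_y$. Evaluate this at the extrema of $\rho_y$ in $\theta$, and then do the same for $\rho_{yy}$. Uniformly in $\omega$, we find
$$|\rho|\le K_1y^{1/2},\qquad |\rho_y|\le Cy^{-1/2},\qquad |\rho_{yy}|\le Cy^{-3/2}.\tag{25}$$

**Proof of (6).** We have $|g-c|\le C\sqrt{|z|}$, with $C$ independent of $R$. By (9), for small $R$,
$$\frac d{dt}\big(z+\varepsilon^2\Omega(\theta,\nu)\big)=-\delta\,(bN+g-c)\asymp-\delta.\tag{26}$$
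So $T_*$ exists and is unique.

Let $w=r-\rho(\theta,y)$. For $t\le t_1$, (15) and (25) give, almost everywhere,
$$\frac{d|w|}{dt}\le-\kappa\sqrt y\,|w|+\frac{C\delta}{\sqrt y}.$$
Since $|w|\le K_1\sqrt y$, it follows that
$$\frac d{dt}\frac{|w|}{\sqrt y}\le-\kappa|w|+\frac{C\delta}y.$$
By (16), $\int_0^{t_1}|w|\,dt=O(\ell)$. By (17), the same bound holds on $[t_1,T]$.

Put $m=\sqrt y$ for $t\le t_1$, and $m=\varepsilon$ for $t>t_1$. Then $\delta\int_0^Tdt/m=O(1)$. By (25),
$$|\rho(\theta,y)-\rho(\theta,z)|\le C\,|\sqrt{y_+}-\sqrt{z_+}|\le C\,|y-z|/m+C\varepsilon\,\mathbf 1_{t>t_1}.$$
Consequently
$$|\dot y-\dot z|\le C\delta\,\big(|w|+\varepsilon\mathbf 1_{t>t_1}+|y-z|/m\big).$$
Gronwall's inequality gives
$$\sup_{[0,T]}|y-z|=O(\delta\ell),\qquad\text{and hence}\qquad \int_0^T|r-\rho(\theta,z)|\,dt=O(\ell).\tag{27}$$
In particular, $z$ stays in $[-2R^2,2R^2]$ up to time $T$. By (5) and (27), $z+\varepsilon^2\Omega=O(\delta\ell)$ at time $T$. Now (26) gives $T-T_*=O(\ell)$, which is (6).

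**Proof of (7).** We use second-order averaging, cut off near the fold. Put $h=\delta/\omega$, so that $dz/d\theta=-hg$. Define
$$J(z)=\int_0^z\frac{1}{\bar g},\qquad J_1(z)=\int_0^z\frac{\overline{g\chi_z}}{\bar g},\qquad q(\theta,z)=\int_0^\theta g\,(\chi_z-J_1')\,d\vartheta,$$
the last two for $z>0$. The functions $\chi_z$ and $q$ are periodic in $\theta$. By (25), $\chi_z$, $J_1'$ and $q$ are $O(z^{-1/2})$, and $q_z=O(z^{-3/2})$.

With $z_h=\max\{z,h\}$, consider
$$\mathcal A=J(z)/h+\chi(\theta,z_h)-J_1(z_h)+h\,q(\theta,z_h)$$
along the reduced solution for $0\le t\le T_*$. On this interval $z\ge-C\varepsilon^2$. Almost everywhere,
$$\frac{d\mathcal A}{d\theta}=\begin{cases}-h^2gq_z=O(h^2z^{-3/2}),&z>h,\\[2pt] O(\sqrt h+\varepsilon),&z\le h.\end{cases}$$

The variable $\zeta=z+h\int_0^\theta(c-\bar c)$ satisfies $\zeta-z=O(h)$ and $d\zeta/d\theta\asymp-h$. Change to this variable. The region $z>h$ contributes at most
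$$Ch\int_{\mathbb R}(h+|\zeta|)^{-3/2}\,d\zeta=O(\sqrt h)$$
to the variation of $\mathcal A$. The region $z\le h$ has $\theta$-length $O(1+\varepsilon^2/h)=O(1+\nu)$. Since
$$\nu\varepsilon=\omega,\qquad \nu\sqrt h=\sqrt{\varepsilon\omega},\qquad \varepsilon=(h\omega)^{1/3}\le\sqrt h+\omega,$$
the total variation of $\mathcal A$ is $O(\sqrt h+\omega)$.

At $t=0$, $\mathcal A$ equals the main terms on the right of (7), up to $O(h)$. At $t=T_*$ we have $z=-\varepsilon^2\Omega$, and so
$$\mathcal A=\chi(\theta,0)-\nu\,\Omega(\theta,\nu)/\bar c+O(\sqrt h+\omega).$$
By (9), the function $\chi(\theta,0)-\nu\Omega/\bar c$ has derivative $bN/\bar c\asymp1$. By (6), replacing $\theta(T_*)$ by $\theta_{\rm out}$ therefore costs $O(\omega\ell)$. This proves Theorem 1(b). ∎

## 7. Exit curves and contraction

Let $(P,Q)$ be the gradient of the remaining time to the exit with respect to $(r,y)$, at fixed $\theta$. Along the orbit it solves the adjoint equations
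$$P_s=F_rP-\delta G_rQ,\qquad Q_s=F_yP-\delta G_yQ,\qquad P(0)=-1/F,\quad Q(0)=0.$$
The exit phase is constant along orbits. On the entry section this gives
$$\frac{\partial\theta_{\rm out}}{\partial r_{\rm in}}=\omega P,\qquad \frac{\partial\theta_{\rm out}}{\partial\theta_{\rm in}}=\delta\tilde GQ-FP,\tag{28}$$
with the right sides evaluated at $s=T$.

**The interval $[0,s_1]$.** Here $F_r=2br+O(r^2+\varepsilon^2)$. By (19), $X:=\exp\int_0^sF_r\asymp(1+s)^2$. Put $\hat P=-P/X$. Then
$$\hat P_s=\delta G_rQ/X,\qquad Q_s=-F_yX\hat P-\delta G_yQ,\qquad \hat P(0)\asymp1.$$
As long as $\hat P$ is within a factor $2$ of $\hat P(0)$, the second equation gives $Q\asymp s(1+s)^2$. The first then gives $|\hat P-\hat P(0)|\le C\delta s^2\le C\varepsilon$. So this condition persists up to $s_1$. With $k=P/Q$, we obtain
$$Q(s_1)\asymp1/\delta,\qquad -k(s_1)\asymp\varepsilon.$$

**The interval $[s_1,T]$.** While $Q>0$,
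$$k_s=-\lambda k-\delta G_r,\qquad \lambda:=-F_r-\delta G_y+F_yk,\qquad (\ln Q)_s=F_yk-\delta G_y.\tag{29}$$
If $k\le\kappa\varepsilon/(8M)$, then (15) gives $\lambda\ge\kappa\sqrt y/2$. At $k=\kappa\varepsilon/(8M)$ we then have $k_s<0$, so this upper bound on $k$ persists. Therefore
$$|k|_s\le-\tfrac\kappa2\sqrt y\,|k|+M\delta.\tag{30}$$
In particular, $k$ stays bounded and $Q$ does not vanish. By (16) and (30),
$$\big(|k|/\sqrt{\delta s}\big)_s\le-\gamma|k|+M\delta/\sqrt{\delta s}.$$
Hence $\int_{s_1}^T|k|\,ds=O(1)$, and (29) gives $Q(T)\asymp1/\delta$.

We have $y\ge R^2/4$ on an interval of length $\asymp1/\delta$ ending at $s=T$. So (30) gives $|k(T)|\le5M\delta/(\kappa R)$. At the entry point, $|F|\le C(M,K)R^2$. For small $R$ it follows that $|Fk|\le\delta/(4M)$ there. Since $\tilde G\ge1/(2M)$, (28) proves both derivative estimates in (c).

The map $\theta_{\rm in}\mapsto\theta_{\rm out}$ has degree one and positive derivative. It is therefore a circle diffeomorphism, and $Y$ is well defined.

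**The contraction rate.** The flux densities of (1) through the entry and exit sections are $\delta\tilde G$ and $F$. Liouville's formula for the Jacobian of the transition map gives
$$\Big|\frac{\partial Y}{\partial r_{\rm in}}\Big|\;\frac{\partial\theta_{\rm out}}{\partial\theta_{\rm in}}=\frac{\delta\,\tilde G_{\rm in}}{F_{\rm out}}\,\exp\int_0^T(F_r-\delta G_y)\,dt.$$
Thus $\ln|\partial Y/\partial r_{\rm in}|=\int_0^TF_r\,dt+O(\ell)$. By (27) and $T-T_*=O(\ell)$, this integral equals $-\mathcal I+O(\ell)$. By (15)–(17), it is $\asymp-1/\delta$. This proves (8) and completes the proof of Theorem 1. ∎

## 8. Two corrections to the earlier theorem

Parts (b) and (c) of Theorem 1 differ in form from the corresponding assertions in [1]. The following examples satisfy the hypotheses of [1] and show that changes are necessary.

**The phase.** For $\alpha=1,2$, it is stated in [1] that
$$\theta_{\rm out}-\theta_{\rm in}=\frac{R^2}{\bar c}\,\varepsilon^{\alpha-3}+O(\varepsilon^{\alpha-1}\ell).$$
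Take $F=-y+r^2$ and $G=1+y$. Direct integration gives
$$\theta_{\rm out}-\theta_{\rm in}=\varepsilon^{\alpha-3}\big(\ln(1+R^2)+O(\varepsilon^2)\big).$$
So $R^2/\bar c$ has to be replaced by $\int_0^{R^2}dz/\bar g$, as in (7).

**The contraction.** It is also stated in [1] that $\partial y_{\rm out}/\partial r_{\rm in}$ is exponentially small at fixed *entry* phase. Take $F=-a(\theta)y+r^2$ with $a>0$ nonconstant, $G=1+r$, and $\alpha\ge2$.

In (29) we now have $k_s=-\lambda k-\delta$, with $0<\lambda\le C$ and $k(s_1)<0$. Hence $k(T)\le-\gamma\delta$, and (28) gives $|\partial\theta_{\rm out}/\partial r_{\rm in}|\asymp\omega$ on every orbit.

By Corollary 3 and Proposition 2, $Y(r_{\rm in},\cdot)$ has oscillation $\asymp\varepsilon^2$. So $|\partial_\theta Y|\ge\gamma\varepsilon^2$ at some exit phase. At the corresponding entry point,
$$\Big|\frac{\partial y_{\rm out}}{\partial r_{\rm in}}\Big|=\Big|\frac{\partial Y}{\partial r_{\rm in}}+\partial_\theta Y\,\frac{\partial\theta_{\rm out}}{\partial r_{\rm in}}\Big|\ge\gamma\,\varepsilon^{2+\alpha}.$$
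Exponential contraction holds at fixed *exit* phase, as in (8).

## References

1. S. Jelbart, C. Kuehn, S.-V. Kuntz, *Geometric blow-up for folded limit cycle manifolds in three time-scale systems*, J. Nonlinear Sci. 34 (2024), article 17. arXiv:2208.01361.
2. E. F. Mishchenko, N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations*, Plenum Press, 1980.
3. M. Krupa, P. Szmolyan, *Extending geometric singular perturbation theory to nonhyperbolic points: fold and canard points in two dimensions*, SIAM J. Math. Anal. 33 (2001), 286–314.
4. P. Szmolyan, M. Wechselberger, *Relaxation oscillations in $\mathbb R^3$*, J. Differential Equations 200 (2004), 69–104.
5. S. Jelbart, C. Kuehn, *Extending discrete geometric singular perturbation theory to non-hyperbolic points*, arXiv:2308.06141.
6. J. Chu, J.-J. Lin, J.-C. Tsai, *Slow passage through a saddle-node bifurcation in discrete dynamical systems*, arXiv:2311.07242.
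7. T. Vo, *Generic torus canards*, arXiv:1606.02366.
8. J. Zhu, R. Kuske, T. Erneux, *Tipping points near a delayed saddle node bifurcation with periodic forcing*, arXiv:1410.5101.
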